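\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\paths}{\mathcal P}
\newcommand{\out}{\mathrm{out}}
\newcommand{\arr}{\mathrm{arr}}
\newcommand{\eps}{\varepsilon}

\title{The Complexity of User Equilibria in Schedule-Based Transit Networks with Hard Vehicle Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Planning a public transport system requires a prediction of how passengers travel when vehicles fill up.
Harks, J\"ager, Markl, and Schiewe proposed side-constrained user equilibria for this purpose.
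They proved that such equilibria exist for fixed departure times and can be computed efficiently if there is a single commodity.
We strengthen their existence theorem by placing the computation of an exact equilibrium in PPAD, and we show that the problem is PPAD-complete already for two commodities and unit capacities.
We also determine how many passengers can be satisfied efficiently.
With $k\ge2$ commodities, a share of $1/k$ can be given a best response in polynomial time.
For every $\delta>0$, it is PPAD-hard to bring a share of $1/k+\delta$ within any prescribed factor of a best response.
For a single commodity, we prove that deciding existence under departure time choice is NP-complete, and that predicting vehicle loads in a compactly encoded periodic timetable is PSPACE-complete.
This answers the complexity questions that Harks et al.\ left open.
\end{abstract}

\tableofcontents

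\section{Introduction}
In a crowded transit system, the quickest connection in the timetable is of no use to a passenger who cannot get on board.
An assignment model for such a system has to respect vehicle capacities.
It also has to reflect that passengers inside a vehicle keep their places, however many people wait at the next stop.

Harks, J\"ager, Markl, and Schiewe~\cite{HJMS} capture both features by \emph{side-constrained user equilibria} in a time-expanded network.
A passenger may change to another path if each vehicle on it has room at the stop where the passenger would board, and a flow is an equilibrium if no such change pays off.
Their main theorem states that an equilibrium exists whenever departure times are fixed.
Its proof takes a limit of equilibria for continuous cost functions.
For computation, they give a polynomial algorithm for one commodity, and an exponential algorithm and a heuristic for the general case.
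They assess the heuristic by the distribution of the passengers' approximation factors, that is, the ratios between the cost paid and the best cost available.

Their paper ends with four questions on complexity.
How hard is it to find the equilibrium promised by the existence theorem?
Do their NP-hard decision problems belong to NP?
Are these problems still hard with a single commodity?
And how hard is the single-commodity case if a periodic timetable is given in compact form?

\subsection{Our Contribution}
We answer all four questions. The first two items below form our main result.
\begin{enumerate}
\item For fixed departure times, computing an exact equilibrium belongs to PPAD (Theorem~\ref{thm:membership}).
The equilibrium can be chosen rational, with no more used paths than there are commodities and driving edges together.

\item The problem is PPAD-complete for two commodities, and its approximation has a sharp threshold (Theorem~\ref{thm:main}).
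With $k\geq 2$ commodities, a share of $1/k$ of the passengers can be satisfied exactly in polynomial time.
Satisfying any larger constant share is PPAD-hard for every approximation factor.
This holds even if all vehicles have capacity~$1$, all paths have the same travel time, and passengers ignore vehicles that are $99.9\%$ full.
The hard instances for $k=2$ have two origin stations, whereas any number of commodities with a common origin can be handled in polynomial time (Proposition~\ref{prop:greedy}).

\item The four decision problems shown to be NP-hard in~\cite{HJMS}, among them existence under departure time choice, are NP-complete already for one commodity (Theorem~\ref{thm:np}).

\item For one commodity with a fixed departure time in a periodic timetable, an equilibrium can be generated in polynomial space.
It is PSPACE-complete to tell a driving edge that is full in every equilibrium from one that is empty in every equilibrium (Theorem~\ref{thm:periodic}).
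\end{enumerate}

The main difficulty in the reductions is that passengers may transfer wherever two vehicles meet.
The reduction in~\cite{HJMS} keeps its gadgets apart by giving every variable and every clause a commodity of its own.
With one or two commodities, a passenger can enter a vehicle along one intended route and leave it along another.
We control these transfers by offering slightly more capacity downstream than can be filled.
A route then has to be blocked further upstream, and this determines who occupies the shared vehicle.

\subsection{Related Work}
The closest work is~\cite{HJMS}, which builds on the theorem of Bernstein and Smith~\cite{BS} for discontinuous costs and contains a survey of transit assignment.
We reuse three of its ideas: comparing two paths at their last common node, searching backwards with a preference for staying on board, and a looping vehicle that rules out equilibria under departure time choice.

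Equilibria with boarding priorities go back to Nguyen, Pallottino, and Malucelli~\cite{NPM}.
Feng, Sun, Nie, Xie, and Li~\cite{Feng} recently expressed that model as a nonlinear complementarity problem, proved existence, and developed numerical methods.
In their setting, the availability of a route does not depend on the route that the passenger currently uses, so the equilibrium concept differs from the one considered here.
Our boarding prices play the role of the multipliers in such a formulation.

For membership in PPAD we use a theorem of Etessami and Yannakakis~\cite{EY}.
Filos-Ratsikas, Hansen, H{\o}gh, and Hollender~\cite{FHHH} turned this theorem into a general method and applied it to congestion games, among other problems.
Our PPAD-hardness proof starts from the \textsc{Pure-Circuit} problem of Deligkas, Fearnley, Hollender, and Melissourgos~\cite{DFHM}.

Several other problems with capacities and priorities are PPAD-hard, including fractional stable hypergraph matching~\cite{KPRST} and stable multicommodity flow~\cite{KP}; see also~\cite{Csaji}.
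In these problems, the admissible coalitions or the preferences at each node are specified in the input.
In a transit network, every connection is admissible and preferences come from the timetable.
Our NP-hardness proof uses indifference to encode choices, as is familiar from stable marriage with ties~\cite{MIIMM}.

\section{Transit Networks and Their Equilibria}
We recall the model of~\cite{HJMS} and then introduce the notion of approximation used in our results.

\subsection{The Time-Expanded Network}
A timetable consists of stations and \emph{vehicles}.
Each vehicle has a positive capacity and calls at a sequence of stations at given times, and travelling between consecutive stops takes positive time.
The acyclic graph $G=(V,E)$ has a departure node for each departure of a vehicle and an arrival node for each arrival.
It also has a \emph{platform node} for each station and each time at which some vehicle arrives or departs there.
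The edges are of five kinds.
\begin{itemize}[nosep]
\item \emph{Waiting edges} join consecutive platform nodes of a station.
\item A \emph{boarding edge} enters each departure node from the platform node of the same station and time.
\item A \emph{driving edge}, or \emph{leg}, joins each departure node to the vehicle's next arrival node.
\item An \emph{alighting edge} joins each arrival node to the platform node of the same station and time.
\item A \emph{dwelling edge} joins each arrival node to the vehicle's next departure node, if there is one.
\end{itemize}
We write $E_B$ for the set of boarding edges, $E_D$ for the set of legs, $e^+$ for the leg following $e\in E_B$, and $\nu_e$ for the capacity of the vehicle that operates leg~$e$.

Each commodity $i\in I$ has an origin station $s_i$, a destination station $t_i\ne s_i$, a demand $Q_i>0$, and an interval $\Theta_i$ of departure times.
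Its paths lead from a platform node of $s_i$ with time in $\Theta_i$ to a platform node of $t_i$.
A path $p$ of duration $\tau_p$ that ends at time $\arr_p$ costs
\[
 \pi_{i,p}=\beta_i\tau_p+\gamma_i^+\max\{0,\arr_p-T_i\}+\gamma_i^-\max\{0,T_i-\arr_p\},
\]
where $\beta_i,\gamma_i^+,\gamma_i^-\ge0$ and $T_i$ is a target time.
The strategy set $\paths_i$ consists of these paths and an \emph{outside option}, which uses no edge and costs $\pi_i^\out\ge0$.
All numbers are rational and encoded in binary.
In our hardness results, the cost of a path is always its duration.

An instance has \emph{fixed departure times} if every $\Theta_i$ is a singleton.
In that case we may assume that $s_i$ has a platform node at this time, the \emph{start node} of~$i$, since otherwise $i$ has only its outside option.
The cost of a path of commodity $i$ then depends only on its last node.

\subsection{Exact and Approximate User Equilibria}
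A flow $f=(f_{i,p})\ge0$ is \emph{feasible} if $\sum_{p\in\paths_i}f_{i,p}=Q_i$ for all $i$ and the load $f_e=\sum_{i}\sum_{p\ni e}f_{i,p}$ of each leg $e$ is at most $\nu_e$.
A leg with $f_e=\nu_e$ is \emph{full}.
Flows are encoded by listing their positive entries.
By a \emph{passenger} we mean a particle on a strategy with positive flow.

\begin{definition}
Let $f$ be feasible, $\rho\ge1$, and $0\le\eps<1$.
A strategy $q\in\paths_i$ is \emph{$\eps$-available} to $p\in\paths_i$ if
\[
 e^+\in p\quad\text{or}\quad f_{e^+}<(1-\eps)\nu_{e^+}\qquad\text{for all } e\in q\cap E_B .
\]
For $\eps=0$ we simply say \emph{available}.
The pair $(i,p)$ is \emph{$(\rho,\eps)$-satisfied} if $\pi_{i,p}\le\rho\,\pi_{i,q}$ for all $q$ that are $\eps$-available to~$p$.
The \emph{$(\rho,\eps)$-satisfied share} is the total flow on such pairs divided by $\sum_iQ_i$.
The flow is a \emph{(user) equilibrium} if its $(1,0)$-satisfied share is~$1$.
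\end{definition}

These are the equilibria of~\cite{HJMS}, and a passenger is $(\rho,0)$-satisfied precisely if its approximation factor in the sense of~\cite{HJMS} is at most~$\rho$.
Increasing $\rho$ or $\eps$ weakens the requirement.
Whether $(i,p)$ is satisfied can be tested in polynomial time: delete the boarding edges that violate the displayed condition, and determine which pairs of platform nodes at $s_i$ and $t_i$ remain connected.

Although there may be exponentially many paths, few are needed.
The \emph{social cost} of $f$ is $\sum_{i,p}\pi_{i,p}f_{i,p}$.

\begin{lemma}\label{lem:sparse}
For every equilibrium $f$ there is a rational equilibrium $g$ of polynomial encoding length with at most $|I|+|E_D|$ positive entries, whose support is contained in that of $f$ and whose social cost is at most that of~$f$.
If $f$ is rational, $g$ can be computed from $f$ in polynomial time.
\end{lemma}
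\begin{proof}
Consider the polytope of feasible flows that vanish outside the support of $f$ and fill every leg that $f$ fills.
Passing from $f$ to another point of this polytope makes no further strategy available, so all its points are equilibria.
Apart from non-negativity, the polytope is described by $|I|+|E_D|$ constraints with coefficients in $\{0,1\}$.
A vertex of minimum social cost therefore has the stated properties.
\end{proof}

\section{Existence and Membership in PPAD}
We obtain equilibria as exact fixed points of a piecewise linear map of polynomial size.
A \emph{linear circuit} is an acyclic arithmetic circuit with rational constants whose gates are addition, maximum, minimum, and multiplication by a rational constant.

\begin{theorem}[Etessami and Yannakakis~\cite{EY}]\label{thm:EY}
Given a linear circuit that maps a box with rational bounds into itself, computing an exact rational fixed point is in PPAD.
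\end{theorem}

\begin{theorem}\label{thm:membership}
Every instance with fixed departure times has a rational equilibrium with at most $|I|+|E_D|$ positive entries, and computing one is in PPAD.
\end{theorem}

The idea is to charge a price for boarding a full vehicle and to send all flow along cheapest paths.
Since the true cost of a path can be placed on its last edge, the prices can be discarded afterwards.

\begin{proof}
For commodity $i$, add a source $\alpha_i$ and a sink $\omega_i$ to~$G$.
Join $\alpha_i$ to the start node at cost $0$ and to $\omega_i$ at cost $\pi_i^\out$.
Join each platform node of $t_i$ that is reachable from the start node to $\omega_i$, at the cost of a path ending in that node.
All edges of $G$ have cost~$0$.
Let $G_i$ be the union of the $\alpha_i$-$\omega_i$-paths, and write $c_{i,e}$ for the edge costs.
These paths correspond to the strategies in $\paths_i$, and each carries its whole cost on its last edge.

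Put $M=1+\max_i\pi_i^\out$ and $[a]_0^b=\min\{\max\{a,0\},b\}$.
The variables are flows $x_{i,e}\in[0,Q_i]$ for the edges $e$ of $G_i$ and prices $\lambda_e\in[0,M]$ for $e\in E_B$.
All other $x_{i,e}$ and $\lambda_e$ are read as zero.
We define a map $(x,\lambda)\mapsto(x',\lambda')$.
The new prices are
\begin{equation}\label{eq:price}
 \lambda'_e=\Bigl[\lambda_e+\sum_{i}x_{i,e^+}-\nu_{e^+}\Bigr]_0^M .
\end{equation}
Let $d_i(v)$ be the distance from $v$ to $\omega_i$ in $G_i$ for the lengths $c_{i,e}+\lambda_e$, and put $\ell_{i,e}=c_{i,e}+\lambda_e+d_i(w)$ for $e=vw$.
Treat the nodes $v\ne\omega_i$ of $G_i$ in topological order.
Let $r$ be the inflow of $x'_i$ at $v$, with $r=Q_i$ for $v=\alpha_i$, and let $e_1,\dots,e_h$ be the edges leaving~$v$.
With $r_j=r-\sum_{l<j}x'_{i,e_l}$, set
\begin{equation}\label{eq:flow}
 x'_{i,e_j}=\Bigl[x_{i,e_j}+\min_{l>j}\ell_{i,e_l}-\ell_{i,e_j}\Bigr]_0^{r_j}\quad(j<h),
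 \qquad x'_{i,e_h}=r_h .
\end{equation}
Then $x'_i$ is a flow of value $Q_i$ in an acyclic graph, so the box is mapped into itself.
The distances are given by the usual recursion in reverse topological order.
Hence the map has a linear circuit of polynomial size, and Theorem~\ref{thm:EY} applies.

Let $(x,\lambda)$ be a fixed point, and let $f$ be a path decomposition of $x$, which can be found in polynomial time.
By Lemma~\ref{lem:sparse}, it suffices to show that $f$ is an equilibrium.

\emph{Used paths are shortest.}
At a node $v$, let $e_{j^*}$ be the last edge that minimizes $\ell_{i,e_j}$.
If $j<j^*$ and $e_j$ is not a minimizer, the term added to $x_{i,e_j}$ in~\eqref{eq:flow} is negative, which forces $x_{i,e_j}=0$.
If $j^*<h$, the term added for $j^*$ is positive, so $x_{i,e_{j^*}}=r_{j^*}$ and all later edges are empty.
Thus only minimizers carry flow, and every suffix of a used path is a shortest path to~$\omega_i$.

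\emph{The flow is feasible.}
Otherwise, let $e^+$ be the first overloaded leg of some vehicle.
Its boarding edge $e$ carries flow, and~\eqref{eq:price} gives $\lambda_e=M$.
So some used path is longer than the outside option, a contradiction.

\emph{No passenger can improve.}
Let $f_{i,p}>0$ and let $q$ be available to~$p$.
View both as paths in $G_i$, and let $v$ be the last node of $q$ other than $\omega_i$ that lies on~$p$.
For a boarding edge $e$ on $q$ after $v$, the head of $e$ is not on $p$, so $e^+\notin p$.
Therefore $e^+$ is not full, and~\eqref{eq:price} gives $\lambda_e=0$.
The suffix of $q$ from $v$ thus has length $\pi_{i,q}$.
The suffix of $p$ from $v$ has length $d_i(v)$ and contains the last edge of~$p$.
We conclude that $\pi_{i,p}\le d_i(v)\le\pi_{i,q}$.
\end{proof}

\section{Computation of Multi-Commodity Equilibria}
This section proves our main theorem.

\begin{theorem}\label{thm:main}
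Let $k\ge2$, and consider instances with $k$ commodities and fixed departure times.
\begin{enumerate}[label=(\roman*)]
\item A feasible flow with $(1,0)$-satisfied share at least $1/k$ can be computed in polynomial time.
\item For all rational $\rho\ge1$ and $0<\delta\le1-1/k$, computing a feasible flow with $(\rho,10^{-3})$-satisfied share at least $1/k+\delta$ is PPAD-complete.
This holds even if all vehicles have capacity $1$ and all paths have the same cost.
\end{enumerate}
In particular, computing an equilibrium is PPAD-complete for two commodities.
\end{theorem}

We start with the algorithm behind~(i).
We then describe a way of building timetables that serves all our reductions, and use it to prove~(ii).

\subsection{An Efficient Algorithm for a Common Origin}\label{sec:greedy}
The following procedure is the single-commodity algorithm of~\cite{HJMS}, extended to commodities with a common origin $s$ and fixed departure times.
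We also fix a rule for choosing transfers, which will matter in Section~\ref{sec:periodic}.

Start with the zero flow and treat the commodities in order of non-decreasing departure time.
Call a leg \emph{live} if it lies on a path that begins at the start node of the current commodity and contains no full leg.
While the current commodity $i$ has unassigned demand, perform the following round.
\begin{enumerate}
\item Choose a live leg $e$ that arrives at $t_i$ as early as possible, and a cheapest end node among the platform nodes of $t_i$ at or after its arrival.
If there is no such leg, or if the outside option is cheaper, assign the remaining demand to the outside option and end the round.
\item Extend the path backwards from $e$ by repeating the following step.
If the preceding leg of the same vehicle is live, prepend it, using the dwelling edge.
If not, and the current leg departs from $s$, connect it to the start node by waiting and boarding, and stop.
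Otherwise, prepend a live leg that arrives as early as possible at the station from which the current leg departs, using a transfer.
\item Add flow to this path until one of its legs is full or the demand is exhausted.
\end{enumerate}
The transfer in step~2 is possible, because the path witnessing that the current leg is live must reach the station on a live leg.

\begin{proposition}\label{prop:greedy}
For fixed departure times and a common origin, this procedure computes an equilibrium in at most $|I|+|E_D|$ rounds, and hence in polynomial time.
\end{proposition}
\begin{proof}
Every round fills a leg or finishes a commodity.
The set of live legs only shrinks, also when we pass to the next commodity.
So if a leg is live, no path chosen so far boards the next leg of its vehicle.
That leg then carries no more flow than the live one, and we obtain:
\begin{equation}\label{eq:live}
 \text{if a leg is live, so is the next leg of the same vehicle.}
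\end{equation}
Suppose that $p$ receives flow of commodity $i$ in some round, and that the path $q$ is available to $p$ in the final flow.
Each leg boarded by $q$ lies on $p$ or is never full, so it is not full at the start of that round.
By~\eqref{eq:live} and induction along $q$, all legs of $q$ are live at that moment.
Step~1 thus ensures $\pi_{i,p}\le\pi_{i,q}$, and it also ensures $\pi_{i,p}\le\pi_i^\out$.
\end{proof}

\subsection{Building Timetables from Layouts}\label{sec:layout}
A \emph{layout} is a finite set of \emph{services} $z$ with positive integer capacities~$\nu_z$.
A service is either a \emph{feeder} for some commodity, or it has a non-empty sequence $(P_1;\dots;P_r)$ of \emph{ports}, which are disjoint sets of services.
The relation ``belongs to a port of'' must be acyclic.
Some services with ports are designated as \emph{exits} for some commodity, and these belong to no port.

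To turn a layout into a timetable, we create a station for every port and a \emph{terminal} station $\sigma_z$ for every service $z$ that is not an exit.
The terminal of an exit for commodity $i$ is~$t_i$.
Service $z$ is operated by $\nu_z$ vehicles of capacity~$1$ with identical schedules.
A feeder for commodity $i$ leaves $s_i$ at time $0$ and goes directly to its terminal.
Every other service calls at the stations of its ports in order and then goes to its terminal, so earlier ports have priority.
For each member $y$ of a port of $z$, we add $2\nu_y$ \emph{shuttles} of capacity~$1$.
They go directly from $\sigma_y$ to the station of that port, after the arrival of $y$ and before the departure of~$z$.

Scheduling the services in topological order gives polynomially bounded integer times.
By prolonging last legs, we can give the exits any sufficiently late arrival times.

The \emph{load of a port} is the total flow on its service when leaving the station of the port, and the \emph{capacity of a port} is that of its service.
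No other vehicle departs from a port station, so the load equals the flow that enters the service through this port or an earlier one.
A \emph{chain} is a sequence $z_0z_1\dots z_r$ of services, with $r\ge0$, in which each service belongs to a port of the next and $z_r$ is an exit.
These $r$ ports are the ports of the chain.
A \emph{route} of commodity $i$ is a chain from a feeder for $i$ to an exit for~$i$.
Every path of commodity $i$ follows one of its routes.

\begin{lemma}\label{lem:switch}
Let $f$ be feasible and $\eps<1/2$.
Let $z_0\dots z_r$ be a chain that ends in an exit for commodity $i$ and whose ports all have load less than $1-\eps$ times their capacity.
Then a path that ends with the arrival of $z_r$ is $\eps$-available to $p\in\paths_i$ in each of the following cases:
\begin{enumerate}[label=(\alph*),nosep]
\item $p$ uses a leg of $z_0$; here the new path starts at the same node as $p$;
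\item $z_0$ is a feeder for $i$ and carries less than $(1-\eps)\nu_{z_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case~(a), follow $p$ up to that leg and stay on board until the terminal.
In case~(b), take a least loaded vehicle of~$z_0$.
Then continue along the chain.
At most $\nu_y$ units of flow pass through $\sigma_y$, so one of the $2\nu_y$ shuttles to the next port has load at most $1/2$.
At that port, some vehicle departs with load less than $1-\eps$.
Board it and stay on until its terminal.
\end{proof}

\subsection{PPAD-Hardness}
An instance of \textsc{Pure-Circuit} consists of nodes and gates such that every node is the output of exactly one gate.
Cycles are allowed.
The task is to give each node a value in $\{0,1,\bot\}$, where $0$ and $1$ are called \emph{pure}, subject to the following constraints.
A NOR gate has two inputs and one output; the output must be $1$ if both inputs are $0$, and it must be $0$ if some input is~$1$.
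A PURIFY gate has one input and two outputs; at least one output must be pure, and both must equal the input if the input is pure.
This problem is PPAD-complete~\cite[Theorem~2.1]{DFHM}.

It is convenient to merge the two gate types.
A \emph{NAND network} consists of gates and wires, where every gate has two incoming and two outgoing wires.
Each wire starts at no more than one gate and ends at no more than one gate.
A wire without a start is \emph{constant}.
A solution gives each wire a value in $\{0,1,\bot\}$ such that constant wires have value $1$ and the following holds at each gate:
\begin{enumerate}[label=(G\arabic*),nosep,leftmargin=*]
\item at least one outgoing wire is pure;
\item if both incoming wires have value $1$, both outgoing wires have value $0$;
\item if some incoming wire has value $0$, both outgoing wires have value $1$.
\end{enumerate}

\begin{lemma}\label{lem:nand}
Solving NAND networks is PPAD-hard.
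\end{lemma}
\begin{proof}
Interchange $0$ and $1$ in \textsc{Pure-Circuit}.
A NOR gate is then simulated by one of our gates with an unused outgoing wire.
A PURIFY gate is simulated by two of our gates in series, each with a constant second input.
Represent each node by the corresponding outgoing wire, and attach a tree of simulated PURIFY gates that supplies one copy to each gate reading the node.
If the representing wire is pure, all copies agree with it.
As only pure inputs impose conditions on a gate, the representing wires solve the original instance.
\end{proof}

\subsubsection*{The construction}
Given a NAND network, we define a layout for commodities $1$ and~$2$.
There are two feeders $F_1$ and $F_2$, one for each commodity, whose large capacities are fixed later.
Every wire $w$ has a service $O_w$ of capacity~$7$.
Its ports are $(F_2;F_1)$, or just $(F_1)$ if $w$ is constant.
If $w$ has no end, we add an exit for commodity~$1$ with capacity $7$ and the single port $(O_w)$.

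Let $i(h)=1$ for odd $h$ and $i(h)=2$ for even $h$, and put
\[
 (n_0,n_1,\dots,n_6)=(14,7,6,6,5,5,4).
\]
Each gate, with incoming wires $a,b$ and outgoing wires $c,d$, has its own copy of the following services.
\begin{center}
\begin{tabular}{llll}
\toprule
Service & Capacity & Ports & Exit for\\
\midrule
$T_h$ \ $(1\le h\le6)$ & $n_h$ & $(F_{i(h+1)};\,F_{i(h)})$ & --\\
$X_h$ \ $(1\le h\le6)$ & $n_h$ & $(F_{i(h)};\,T_h)$ & --\\
$Y_1$ & $n_0$ & $(O_a,O_b;\,X_1)$ & $1$\\
$Y_h$ \ $(2\le h\le6)$ & $n_{h-1}$ & $(X_{h-1};\,X_h)$ & $i(h)$\\
$Y_7$ & $n_6$ & $(X_6)$ & $1$\\
$Z$ & $15=n_2+n_4+n_6$ & $(T_2,T_4,T_6;\,O_c;\,O_d)$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
The layout is acyclic even if the NAND network is not, because gates are linked only through the services $O_w$, whose ports contain only feeders.

For each wire $w$, commodity $1$ has exactly one route through $O_w$.
We denote its flow by~$o_w$; this number will encode the value of the wire.
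The remaining routes and the names of their flows are, for each gate,
\begin{align*}
 u_h&\colon\ F_{i(h)}X_hY_h, &
 v_h&\colon\ F_{i(h)}T_hX_hY_h, &
 x_h&\colon\ F_{i(h+1)}T_hX_hY_{h+1}\quad(1\le h\le 6),\\
 y_h&\colon\ F_2T_hZ\quad(h=2,4,6), &
 g_c&\colon\ F_2O_cZ, &
 g_d&\colon\ F_2O_dZ.
\end{align*}
This list is complete, since any other chain from a feeder ends at the destination of the other commodity.
We put $x_0=o_a+o_b$ and $y=y_2+y_4+y_6$, and $g_w=0$ for constant wires.

The gate works as follows.
A large flow $x_{h-1}$ displaces the passengers of $X_h$ from $Y_h$, which makes room for a large flow~$x_h$.
So the conjunction of the inputs is passed along $x_1,\dots,x_6$.
For even $h$, we want $y_h$ to be its negation, but the unwanted route $v_h$ might occupy~$T_h$.
This is why $Y_h$ has one more unit of capacity than~$X_h$.
If $x_{h-1}$ is small, $Y_h$ cannot fill up, so $u_h$ must fill $X_h$ and thereby excludes~$v_h$.
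Finally, $Z$ adds the three negated copies and distributes the sum over the two outgoing wires.

\subsubsection*{Analysis}
Let $\eps=10^{-3}$ and $\eta=15\eps$.
Call a feasible flow \emph{blocking} if every route has a port whose load is at least $1-\eps$ times its capacity.
No port has capacity above $15$, so the load of such a port is within $\eta$ of its capacity.

\begin{lemma}\label{lem:gate}
Given a blocking flow, assign to wire $w$ the value $0$ if $o_w\le7\eta$, the value $1$ if $o_w\ge7-7\eta$, and $\bot$ otherwise.
This is a solution of the NAND network.
\end{lemma}
\begin{proof}
Every wire satisfies
\begin{equation}\label{eq:wire}
 7-\eta\le o_w+g_w\le7 .
\end{equation}
The upper bound is the capacity of $O_w$.
The lower bound is immediate if the route of $o_w$ is blocked at $O_w$ or at the exit of a wire without an end.
If it is blocked at the first port of some $Y_1$, then $o_a+o_b\ge14-\eta$ for that gate, so both terms are at least $7-\eta$.
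In particular, constant wires have value~$1$.

Fix a gate.
The capacities of $Y_h$, $X_h$, $T_h$, and $Z$ give
\begin{align}
 x_{h-1}+u_h+v_h&\le n_{h-1},\label{eq:capY}\\
 u_h+v_h+x_h&\le n_h,\label{eq:capX}\\
 x_h+v_h+y_h&\le n_h\qquad(h\text{ even}),\label{eq:capT}\\
 y+g_c+g_d&\le15.\label{eq:capZ}
\end{align}
Since the routes of $u_h$, $x_h$, $y_h$, $g_c$, and $g_d$ are blocked, we have, in this order,
\begin{gather}
 u_h\ge n_h-\eta\quad\text{or}\quad x_{h-1}+u_h+v_h\ge n_{h-1}-\eta,\label{eq:bu}\\
 u_h+v_h+x_h\ge n_h-\eta,\label{eq:bx}\\
 x_h+v_h+y_h\ge n_h-\eta\qquad(h\text{ even}),\label{eq:by}\\
 g_c\ge7-\eta\quad\text{or}\quad y+g_c\ge15-\eta,\label{eq:bc}\\
 g_d\ge7-\eta\quad\text{or}\quad y+g_c+g_d\ge15-\eta.\label{eq:bd}
\end{gather}
For~\eqref{eq:bx}, note that the route of $x_h$ may also be blocked at the first port of $T_h$ or of $Y_{h+1}$.
Both have load $x_h$ and capacity $n_h$, so the inequality holds in these cases too.
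For~\eqref{eq:by}, the route of $y_h$ may also be blocked at the first port of~$Z$.
Then $y\ge n_2+n_4+n_6-\eta$, which implies $y_h\ge n_h-\eta$.

\emph{(G1).}
If $g_c\ge7-\eta$, then $o_c\le\eta$.
Otherwise, \eqref{eq:bc} and~\eqref{eq:capZ} give $g_d\le\eta$, and so $o_d\ge7-2\eta$ by~\eqref{eq:wire}.

\emph{(G2).}
If both incoming wires have value $1$, then $n_0-x_0\le14\eta$.
By~\eqref{eq:bx} and~\eqref{eq:capY},
\[
 n_h-x_h\le u_h+v_h+\eta\le n_{h-1}-x_{h-1}+\eta ,
\]
so $n_h-x_h\le(14+h)\eta$.
Now~\eqref{eq:capT} yields $y\le(16+18+20)\eta=0.81<1$.
As $g_c\le7$, the second alternative in~\eqref{eq:bc} is impossible, and the second alternative in~\eqref{eq:bd} implies the first.
Thus $g_c,g_d\ge7-\eta$ and $o_c,o_d\le\eta$.

\emph{(G3).}
If some incoming wire has value $0$, then $x_0\le7+7\eta$.
From~\eqref{eq:bu} and~\eqref{eq:capX} we obtain
\[
 x_h\le\eta+\max\{0,\ x_{h-1}-(n_{h-1}-n_h)\}.
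\]
Hence $x_h\le(7+h)\eta<1-\eta$ for $1\le h\le6$.
Let $h$ be even.
Then $n_{h-1}=n_h+1$ and $u_h+v_h\le n_h$, so the second alternative in~\eqref{eq:bu} fails.
Therefore $u_h\ge n_h-\eta$.
It follows that $v_h+x_h\le\eta$ by~\eqref{eq:capX}, and $y_h\ge n_h-2\eta$ by~\eqref{eq:by}.
Summing gives $y\ge15-6\eta$.
By~\eqref{eq:capZ} we have $g_c,g_d\le6\eta$, and~\eqref{eq:wire} gives $o_c,o_d\ge7-7\eta$.
\end{proof}

A route that is not blocked is $\eps$-available to all passengers of its commodity at once.
This turns the lemma into a bound on the satisfied share.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For~(i), apply Proposition~\ref{prop:greedy} to a commodity of largest demand, and assign all other commodities to their outside options.

In~(ii), membership in PPAD follows from Theorem~\ref{thm:membership}.
For hardness, take a NAND network and $k$ commodities whose origins and destinations are $2k$ distinct stations.
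For every pair $i<j$, build a copy of the above layout in which $i$ and $j$ play the roles of $1$ and~$2$.
The copies share only origins and destinations.
No vehicle arrives at an origin or leaves a destination, so every path stays within one copy.

Let $C$ be the total capacity of all exits.
Give each feeder capacity $2C$, and let all exits arrive at a common time~$H$.
Each commodity departs at time $0$ and has demand $Q=\lceil C/\delta\rceil$ and outside cost $\rho H+1$.
All paths then cost $H$, and the instance has polynomial size.

Consider a feasible flow with $(\rho,\eps)$-satisfied share at least $1/k+\delta$.
Its satisfied volume is at least $Q+k\delta Q>Q+C$.
At most $C$ units travel, so more than $Q$ satisfied units use outside options.
Hence there are two commodities $i<j$ whose outside options are $(\rho,\eps)$-satisfied.
By the choice of the outside cost, no path is $\eps$-available to either of these options.
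Each feeder carries at most half its capacity, so Lemma~\ref{lem:switch}(b) shows that the flow in the copy for $i$ and $j$ is blocking.
We can find such a copy in polynomial time, and Lemmas~\ref{lem:gate} and~\ref{lem:nand} complete the proof.
\end{proof}

\begin{remark}
The experiments in~\cite{HJMS} report the mean and the 99th percentile of the approximation factor.
Unless all problems in PPAD can be solved in polynomial time, no efficient algorithm guarantees a constant bound on either quantity, even for two commodities.
For the percentile this is a case of Theorem~\ref{thm:main}(ii).
For the mean, a bound of $R$ implies by Markov's inequality that the $(4R,0)$-satisfied share is at least~$3/4$.
\end{remark}

\section{Computation of Single-Commodity Equilibria}
With one commodity and a fixed departure time, some equilibrium is easy to find.
We show that the problem becomes hard if we ask for a good equilibrium, allow departure time choice, or encode a periodic timetable compactly.
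We write $s$ and $t$ for the origin and the destination.

\subsection{NP-Completeness}
Harks et al.\ prove NP-hardness of the following problems for an unbounded number of commodities.
Departure times are fixed in all but the first.
\begin{description}[nosep]
\item[(UE-DTC)] Does the instance have an equilibrium?
\item[(UE-IN)] Does some equilibrium leave all outside options unused?
\item[(UE-OPT)] Does some equilibrium minimize the social cost among all feasible flows?
\item[(UE-SCT)] Does some equilibrium have social cost at most a given number?
\end{description}

\begin{theorem}\label{thm:np}
All four problems belong to NP.
They are NP-complete even for a single commodity and vehicles of capacity~$1$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:sparse} provides certificates of polynomial size, and they can be checked in polynomial time.
For (UE-OPT), note that path costs are sums of edge costs once arrival penalties are placed on edges to an added sink.
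So the minimum social cost is the value of a multicommodity flow linear program of polynomial size.

For hardness, take a 3-SAT formula with $n$ variables and $m$ clauses, each having three distinct literals.
We build a layout in which every service has capacity~$1$.
There are feeders $a_x$ and $b_x$ for each variable $x$, and a feeder $g_{C,\ell}$ for each literal $\ell$ of each clause~$C$.
Each of the two literals $\ell$ of $x$ has an exit $L_\ell$ with ports
\[
 \bigl(a_x;\ \{g_{C,\ell}: C\ni\ell\};\ b_x\bigr).
\]
Each clause $C$ has exits $K_C^1,K_C^2,K_C^3$, each with the single port $\{g_{C,\ell}:\ell\in C\}$.
The exits $K_C^3$ arrive at time $H+1$, and all other exits arrive at time~$H$.
The commodity departs at time $0$ and has outside cost $H+4$.
Its demand is $Q=2n+3m$, which is both the number of feeders and the number of exits.

Suppose that an equilibrium leaves the outside option unused.
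Then all feeders and exits are full.
The passengers of $a_x$ and $b_x$ take up all of $L_x$ and $L_{\bar x}$, so no passenger of a clause feeder uses these exits.
For a clause $C$, pick a passenger of $K_C^3$, coming from $g_{C,\ell}$, say.
By Lemma~\ref{lem:switch}(a), the second port of $L_\ell$ must be full.
Hence the entire flow of $a_x$ uses $L_\ell$, where $x$ is the variable of~$\ell$.
This can hold for only one literal of each variable, so making all such literals true satisfies the formula.

Conversely, take a satisfying assignment.
Send one unit through $a_x$ to the exit of the true literal of $x$, and one unit through $b_x$ to the exit of the false literal.
In each clause $C$, send one unit through the feeder of a true literal $\ell$ to $K_C^3$, and one unit each through the other two feeders to $K_C^1$ and $K_C^2$.
Only the passengers of the exits $K_C^3$ could gain by a change.
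All feeders are full, so they would have to keep their feeder and then board $K_C^1$, $K_C^2$, or the second leg of~$L_\ell$.
These legs are full as well.
We have thus found an equilibrium without outside flow, which settles (UE-IN).

Let $B$ be the sum of the arrival times of all exits.
The outside option is more expensive than every exit.
So each feasible flow has social cost at least $B$, and equality requires that the outside option is unused.
The flow just described has cost $B$, and it is feasible for an arbitrary assignment and arbitrary choices of~$\ell$.
Therefore $B$ is the minimum social cost, and an equilibrium attains it if and only if the formula is satisfiable.
This settles (UE-OPT) and (UE-SCT).

For (UE-DTC), allow all departure times, raise the demand to $Q+1$, and add a looping vehicle of capacity~$1$ as in the non-existence example of~\cite{HJMS}.
It leaves $s$ at time $1$, calls at a new station at time $2$ and at $s$ at time $3$, and reaches $t$ at time $H+4$.
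Riding only the last leg costs $H+1$, while riding all three legs costs $H+3$.
Any path that uses the first leg also uses the last one, so the cheaper short ride is available to it.
In an equilibrium, the first leg is therefore empty.
The long ride is then available to everyone, and nobody uses the outside option.
Thus all feeders and exits of the layout are full, and the formula is satisfiable by the argument above.
Conversely, adding one unit on the short ride to the equilibrium constructed from a satisfying assignment gives an equilibrium of the new instance.
\end{proof}

\subsection{Periodic Timetables}\label{sec:periodic}
A \emph{periodic instance} consists of a template timetable, a period $\Pi$, a number $N$, and one commodity with a fixed departure time.
Times, capacities, the demand, and $N$ are integers encoded in binary.
The vehicles are the copies of the template vehicles shifted by $0,\Pi,\dots,(N-1)\Pi$.
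An equilibrium may have exponentially many positive entries, so we ask about a single leg.
To keep equilibrium selection out of the question, we use a promise.
\begin{description}
\item[(UE-PER)] Given a periodic instance and a leg that is either full in all equilibria or empty in all equilibria, decide which is the case.
\end{description}

\begin{theorem}\label{thm:periodic}
An equilibrium of a periodic instance can be written out using polynomial working space.
Problem (UE-PER) is PSPACE-complete, even if all vehicles have capacity $1$ and the template fits into one period.
\end{theorem}

\subsubsection*{A polynomial-space algorithm}
Run the procedure of Section~\ref{sec:greedy}, writing each path and its flow to the output.
Every leg chosen in a round is the earliest live copy of its template leg.
This is clear for a leg chosen as an earliest arrival at some station.
For a leg prepended by a dwelling edge it follows by induction along the backward search: if an earlier copy were live, then by~\eqref{eq:live} an earlier copy of its successor would be live too.
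In particular, each chosen path contains at most one copy of each template leg.

For each template leg, store only the latest copy that has received flow, together with its load, which is an integer.
Later copies are empty.
Earlier copies will never be live again, so deleting them does not change the set of live legs.
Whether a leg is live is thus a reachability question in a graph of exponential size whose edges can be recognized from the stored data.
By Savitch's theorem~\cite{Savitch}, it can be answered in polynomial space.
The choices in a round can then be made by enumerating legs and platform nodes.
This proves the first assertion.
Summing the flow sent over the given leg shows that (UE-PER) is in PSPACE.

\subsubsection*{PSPACE-hardness}
A \emph{NOR system} has gates $1,\dots,m$, each of which reads a set of other gates.
Initially, all gates have value~$0$.
In each of $N$ rounds, the gates are updated in the order $1,\dots,m$.
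An update sets a gate to $1$ if all the gates it reads currently have value $0$, and to $0$ otherwise.

Determining the final value of gate $m$ is PSPACE-hard for binary~$N$.
Indeed, encode the configurations of a polynomial-space machine by $r$ bits, so that the initial configuration is $0^r$ and the last bit indicates acceptance.
Let halting configurations be their own successors.
Take a NOR circuit for the successor function whose output gates come last and read only internal gates, and replace each input by the corresponding output gate.
One round then performs one step of the machine, and $N=2^r$ rounds suffice.

We simulate a NOR system by a layout in which every service has capacity~$1$.
Let gate $v$ be read by $h/2$ gates.
It has feeders $a_1,\dots,a_h$ and $b_1,\dots,b_h$, and we call the $b_j$ its \emph{output feeders}.
Two output feeders are assigned to each gate that reads~$v$.
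Of each pair assigned in this way to $v$ by another gate, put one feeder into a set $P$ and the other into a set~$P'$.
The remaining services of gate $v$ are as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
Service & Ports & Exit\\
\midrule
$X_j$ \ $(1\le j\le h)$ & $(a_j;\,b_j)$ & no\\
$U_1$ & $(P;\,X_1)$ & yes\\
$V_1$ & $(P';\,X_1)$ & yes\\
$U_j$ \ $(2\le j\le h+1)$ & $(a_{j-1};\,X_j)$ & yes\\
$V_j$ \ $(2\le j\le h+1)$ & $(X_{j-1};\,X_j)$ & yes\\
$D_b$ \ $(b\in P\cup P')$ & $(b)$ & yes\\
\bottomrule
\end{tabular}
\end{center}
The second port is omitted for $U_{h+1}$ and $V_{h+1}$.

Stations and shuttles are as in Section~\ref{sec:layout}, but the schedule is different.
Divide the period into $m$ consecutive \emph{windows}.
The services of gate $v$, including its feeders, and the shuttles to their ports run in window $v$, timed so that all transfers within the gate are possible.
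Its exits arrive at distinct times in the order
\[
 U_1,\ V_1,\ U_2,\ V_2,\ \dots,\ U_{h+1},\ V_{h+1},
\]
followed by the exits~$D_b$.
We call the $N$ copies of a service its \emph{runs}.
The $Nm$ windows correspond to the updates of the system.
The commodity starts at the time of the first departure from~$s$.
Its outside cost exceeds the duration of every path, and its demand exceeds the total capacity of all runs of exits.

Fix an arbitrary equilibrium.
Some passengers use the outside option, so the proof of Lemma~\ref{lem:switch} gives the following rule.
It applies whenever at most one unit of flow uses each pair of shuttles involved.
\begin{enumerate}[label=(S)]
\item Consider a run of $z_0$ and a chain $z_0\dots z_r$, continued along the next run of each service.
If no port of the chain is full, then everyone who uses this run of $z_0$ arrives no later than~$z_r$.
If moreover $z_0$ is a feeder, then the run is full.
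\end{enumerate}
We first show that the exits $D_b$ keep passengers from waiting for later rounds.

\begin{claim}\label{claim:drain}
Let $b=b_j$ be an output feeder of $v$ assigned to gate~$w$.
Every passenger of a run of $b$ either boards $X_j$ in the same window, or waits at $\sigma_b$ and reaches $t$ in the next window of~$w$.
\end{claim}
\begin{proof}
A window of $w$ lies between any two windows of~$v$.
So if $w$ has no further window, boarding the current run of $X_j$ is the only way to reach~$t$.
Otherwise, use induction on the runs of~$b$.
Passengers of earlier runs have left $\sigma_b$ and the port station of $D_b$.
Hence the next run of $D_b$ and its shuttles carry only passengers of the present run of~$b$.
If some of these passengers arrived later than that run of $D_b$, it would not be full, contradicting~(S).
All of them therefore arrive before the next window of $v$, which leaves only the two stated possibilities.
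\end{proof}

\begin{claim}\label{claim:simulate}
In each window of a gate $v$, all passengers of its services $a_j$ and $X_j$ reach $t$ within the window.
If the corresponding update sets $v$ to $1$, the first leg of $U_1$ is empty and no passenger of any $b_j$ boards~$X_j$.
If it sets $v$ to $0$, the first leg of $U_1$ is full and all passengers of each $b_j$ board~$X_j$.
\end{claim}
\begin{proof}
We use induction on the windows.
By the induction hypothesis and Claim~\ref{claim:drain}, all port stations of $v$ and all its terminals other than $t$ are empty when the window begins.
For $b\in P\cup P'$, the station $\sigma_b$ holds only passengers of the latest run of~$b$.
So at most one unit passes through each of these terminals during the window, and (S) applies.

If all gates read by $v$ have value $0$, the stations $\sigma_b$ with $b\in P\cup P'$ are empty, and so are the first legs of $U_1$ and~$V_1$.
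Suppose instead that one of these gates has value $1$, and let $b\in P$ be its feeder.
All passengers of the latest run of $b$ wait at~$\sigma_b$.
If the first leg of $U_1$ were not full, then by~(S) that run would be full and all its passengers would take $U_1$, a contradiction.
The same argument applies to~$V_1$.
Thus the first legs of $U_1$ and $V_1$ are both empty if $v$ is set to $1$, and both full if $v$ is set to~$0$.
We now pass this information from $j$ to $j+1$, for $j=1,\dots,h$.

\emph{Case 1: the first legs of $U_j$ and $V_j$ are empty.}
The two exits then receive passengers only from $X_j$, so one of them is not full.
By~(S), all passengers of $X_j$ arrive no later than $V_j$.
They therefore ride to $\sigma_{X_j}$ and take $U_j$ or~$V_j$.
If the first leg of $X_j$ were not full, (S) would show that $a_j$ is full and that all its passengers arrive no later than~$V_j$.
They can do so only by using that leg, a contradiction.
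Hence the unit of $a_j$ occupies both legs of $X_j$, and nobody from $b_j$ boards.
The first legs of $U_{j+1}$ and $V_{j+1}$ are empty.

\emph{Case 2: the first legs of $U_j$ and $V_j$ are full.}
By~(S) with $r=0$, their passengers also use the second legs, so nobody from $X_j$ takes $U_j$ or~$V_j$.
If the first leg of $U_{j+1}$ were not full, then by~(S) the feeder $a_j$ would be full and its passengers would arrive no later than $U_{j+1}$.
They could do so only by using that leg, a contradiction.
So the leg is full, and it takes all passengers of~$a_j$.

Now suppose that the first leg of $V_{j+1}$ is not full.
By~(S), all passengers of $X_j$ use this leg, so $X_j$ is not full either.
Applying (S) to the chain $b_jX_jV_{j+1}$ shows that $b_j$ is full and that all its passengers use this leg, again a contradiction.
So the leg is full.
Its passengers come from $X_j$ and hence from $b_j$, so they make up the whole flow of both services.

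In both cases, the passengers of $a_j$ and $X_j$ arrive within the window.
This proves the claim.
\end{proof}

By Claim~\ref{claim:simulate}, the first leg of the last run of the exit $U_1$ of gate $m$ is empty in every equilibrium if the final value of that gate is $1$, and full in every equilibrium otherwise.
The template has polynomial size, so the proof of Theorem~\ref{thm:periodic} is complete.\qed

\section{Conclusion}
For fixed departure times and an explicit timetable, user equilibria can be found in polynomial time if there is one origin, and finding them is PPAD-complete as soon as there are two commodities with different origins.
In the worst case, satisfying the largest commodity and ignoring all others achieves the best share that an efficient algorithm can guarantee, unless PPAD is tractable.
With a single commodity, departure time choice makes the existence question NP-complete, and periodic timetables make the prediction of loads PSPACE-complete.

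\paragraph*{Open Problems.}
We have not determined the best capacity tolerance in Theorem~\ref{thm:main}.
With $k$ commodities, all passengers can be $(1,1-1/k)$-satisfied in polynomial time, by reserving a $1/k$ fraction of each vehicle for each commodity and solving the $k$ instances separately.
The range $10^{-3}<\eps<1-1/k$ remains open.
Moreover, our reductions use many stations, and it would be useful to know which restrictions on the physical network make the multi-commodity problem tractable.

\end{document}
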